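# The Sample Size Threshold for Optimal Clustering of Multi-layer Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We cluster $n$ networks on $d$ common vertices, each drawn from one of a fixed number of stochastic block models with $K$ communities. If the components are known and separated by Chernoff information $I$, the optimal error rate is $\exp(-[1+o(1)]I)$. We determine when this rate remains attainable with unknown components. As $n,I\to\infty$, it is the minimax rate if and only if $nI/(K^2+d\log K)\to\infty$, for every $2\le K\le d$. The upper bound holds in expectation with no remainder term. It needs no rank or spectral condition, no balance of the communities, and no comparability of the edge probabilities. For bounded $K$, balanced communities and comparable edge probabilities, a polynomial-time method attains the rate whenever $\sqrt n\,I/d\to\infty$, with no logarithmic factor. If the average network separates the communities, $nI/d\to\infty$ suffices for this method. The statistical results extend to weighted networks.

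## 1 Introduction

In brain imaging, trade statistics and ecology, one observation is often an entire network, and all observations share a vertex set. Such networks are called layers. Sorting them into groups with a common generating mechanism is a basic step in their analysis. Under the mixture multi-layer stochastic block model (MMSBM) of Jing et al. (2021), each group is a stochastic block model with its own communities.

Two lines of theory bear on this task. The first concerns consistent or exact recovery in sparse multi-layer models (Jing et al., 2021; Lei and Lin, 2023; Pensky, 2025). Here Lei, Zhang and Zhu (2024) located the statistical threshold and, up to logarithms, the conjectured computational threshold for community recovery in a symmetric two-community example. The second line concerns sharp error exponents in mixture models (Ndaoud, 2022; Lyu and Xia, 2022; Dreveton et al., 2024).

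The closest work is Lyu, Li and Xia (2023), cited below as LLX. For two components at Chernoff information $I^*$, they prove the lower bound $\exp(-[1+o(1)]I^*)$. They also construct an estimator with risk at most
$$\exp(-[1-o(1)]I^*)+C(n\vee d)^{-3}.$$
Their guarantee assumes $n=O(d)$, $I^*\gg K^2$, balanced communities, edge probabilities of a common order $p$, and $ndp\gtrsim\log^6(n\vee d)$. It also imposes conditions on ranks, condition numbers and the spectrum of the aggregated network. Their lower bound treats the components as known, so it cannot show which assumptions are needed.

Our main result gives the exact requirement. Put
$$H:=K^2+d\log K .$$
For any fixed number of components, **the oracle exponent $I$ is the minimax exponent if and only if $nI/H\to\infty$** (Corollary 1). Sufficiency uses none of the assumptions just listed, and the additive remainder disappears. Necessity already holds for balanced communities and comparable edge probabilities. In that setting, not knowing the components reduces the exponent by at least a constant multiple of $\min\{I,H/n\}$, up to a term $O(\sqrt I)$.

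The estimator behind this result is not efficient. For bounded $K$, we give a polynomial-time alternative on the parameter space of LLX. It attains the oracle exponent when $\sqrt n\,I^*/d\to\infty$, even if assortative and disassortative layers cancel in the aggregate. LLX leave initialization in that situation open. When the aggregate is informative, the same algorithm reaches the statistical threshold $nI^*/d\to\infty$.

Several ingredients come from earlier work. The quantity $H$ governs block-model estimation (Gao, Lu and Zhou, 2015), and the role of its $K^2$ term parallels the dimension effect found by Ndaoud (2022). Leave-one-out refinement follows Gao et al. (2017). Bounded likelihood ratios and estimation by robust tests go back to Huber (1965), Le Cam (1973) and Birgé (2006). The efficient initializer combines the diagonal-deleted sum of squares of Lei and Lin (2023) with Grothendieck's inequality, which Guédon and Vershynin (2016) applied to sparse networks.

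Section 2 treats binary networks, Section 3 treats weighted networks, and Section 4 lists what remains open. The proofs are in the appendices.

We write $\|\cdot\|$ for the Euclidean or operator norm, and $\|\cdot\|_{\rm F}$, $\|\cdot\|_*$ for the Frobenius and nuclear norms. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are entrywise. The map $\operatorname{od}$ sets the diagonal of a matrix to zero. Positive constants $c,C$ depend only on the fixed model constants and may change from line to line.

## 2 Two-stage clustering of binary layers

### 2.1 The mixture model

Let $\mathcal J=\{(u,v):1\le u\le v\le d\}$. Fix $M\ge2$, $\alpha\ge1$ and $c_0\in(0,1)$. Component $m\in[M]$ has an assignment $\sigma_m:[d]\to[K]$ and a symmetric matrix $B_m\in[0,1-c_0]^{K\times K}$. Put $P_m(u,v)=B_m(\sigma_m(u),\sigma_m(v))$. We observe symmetric matrices with independent entries
$$X_i(\omega)\sim{\rm Bern}(P_{z_i^*}(\omega)),\qquad i\in[n],\ \omega\in\mathcal J .$$
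Each label occurs in $z^*\in[M]^n$ between $n/(\alpha M)$ and $\alpha n/M$ times. The loss is
$$h(z,z^*)=\min_{\pi\in\mathfrak S_M}\frac1n\sum_{i=1}^n\mathbb I[z_i\ne\pi(z_i^*)].$$

For product laws $F=(f_\omega)$ and $G=(g_\omega)$ on any finite index set, define
$$J_s(F,G)=-\sum_\omega\log\int f_\omega^{1-s}g_\omega^s,\qquad I(F,G)=\sup_{0<s<1}J_s(F,G),$$
$$\rho^2(F,G)=\sum_\omega\int(\sqrt{f_\omega}-\sqrt{g_\omega})^2 .$$
Let $F_m$ be the law of a layer from component $m$, and set $I^*=\min_{a\ne b}I(F_a,F_b)$.

Each summand of $J_s$ is nonnegative and concave in $s$, so it is at most twice its value at $1/2$. Since $\int\sqrt{f_\omega g_\omega}\ge c_0$, it follows that
$$\int f_\omega^{1-s}g_\omega^s\ge c_0^2,\qquad \tfrac12\rho^2(F,G)\le I(F,G)\le c_0^{-1}\rho^2(F,G).\tag{1}$$

Fix also $\beta,\gamma>1$. Call the model *regular* if, for some $p\le1-c_0$, all edge probabilities lie in $[p/\gamma,p]$ and all community sizes lie in $[d/(\beta K),\beta d/K]$. For $M=2$ this is the setting of the upper bounds of LLX, up to the values of the constants. In a regular model,
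$$I(F_a,F_b)\asymp\rho^2(F_a,F_b)\asymp\|P_a-P_b\|_{\rm F}^2/p\lesssim d^2p.\tag{2}$$
We assume regularity only where we say so.

### 2.2 The two-stage method

Estimated probabilities near zero make a plug-in likelihood ratio unstable. We therefore move the two fitted laws toward each other before comparing them. For $\eta\in(0,1/2)$, define
$$T_\eta(X;\hat F,\hat G)=\sum_\omega\log\frac{(1-\eta)\hat g_\omega+\eta\hat f_\omega}{(1-\eta)\hat f_\omega+\eta\hat g_\omega}\big(X(\omega)\big),\qquad 0/0:=1 .$$

**Algorithm 1 (two-stage clustering).** The inputs are $\eta$ and an initializer that returns $M$ component laws.

1. Run the initializer on all layers to obtain $\hat F_1,\dots,\hat F_M$.
2. For each $i$, run it without layer $i$ to obtain $\hat F^{(i)}_1,\dots,\hat F^{(i)}_M$.
3. Choose $a$ such that $T_\eta(X_i;\hat F^{(i)}_a,\hat F^{(i)}_b)<0$ for all $b\ne a$. Take $a=1$ if none exists.
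4. Set $\hat z_i=\arg\min_m\rho(\hat F_m,\hat F^{(i)}_a)$.

The following lemma shows that Hellinger accuracy alone preserves the Chernoff exponent. It replaces the entrywise accuracy required by the corresponding lemma of LLX.

**Lemma 1.** *For every $\varepsilon\in(0,1)$ there is $\eta_0(\varepsilon)\in(0,1/2)$ with the following property. If $\eta\le\eta_0(\varepsilon)$ and $\rho(F,\hat F)\vee\rho(G,\hat G)\le\eta^2\rho(F,G)$, then*
$$\mathbb P_F\{T_\eta(X;\hat F,\hat G)\ge0\}\le\exp(-(1-\varepsilon)I(F,G)).$$
*The constant $\eta_0(\varepsilon)$ does not depend on the index set.*

### 2.3 Two provable initializations

A *candidate* is a joint law of all layers, specified by some $z\in[M]^n$, assignments $\sigma_1,\dots,\sigma_M$ and block matrices. It is a product law on $[n]\times\mathcal J$, so $\rho$ and $T_\eta$ apply to it.

**Algorithm 2 (tournament).** Put $N_0=MK^2$ and $\eta_1=\eta_0(1/2)$.

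1. For each $(z,\sigma_1,\dots,\sigma_M)$, take a maximal set of candidates at mutual $\rho$-distance at least $\sqrt{N_0}$. Let $\mathcal N$ be the union of these sets.
2. For $G,G'\in\mathcal N$, say that $G'$ *defeats* $G$ if $T_{\eta_1}(X_1,\dots,X_n;G,G')\ge0$.
3. Return the components of a minimizer of ${\rm crit}(G)=\max\{\rho(G,G'):G'\text{ defeats }G\}$.

For either initializer, write $\mathsf{err}=\max_a\min_b\rho^2(F_a,\hat F_b)$.

**Theorem 1.** *For every $t\ge0$, Algorithm 2 satisfies $\mathsf{err}\le C(n+H+t)/n$ with probability at least $1-e^{-t}$.*

The efficient initializer applies to regular models with $K$ fixed and $p$ known. It uses three subroutines.

- ${\rm Den}(Z;\nu,N)$ minimizes $\frac12\|Z-Q\|_{\rm F}^2+C_0\sqrt{\nu N}\|Q\|_*$ over $\|Q\|_\infty\le\nu$. Here $C_0$ is the absolute constant of Lemma B.1.
- ${\rm Clust}_k$ solves $k$-means by exhaustive search, with the centers restricted to the input points.
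- ${\rm Sign}(G)$ returns sign vectors $x,y$ such that $x^\top Gy$ is at least $c_G$ times its maximum over sign vectors. Alon and Naor (2006) give a deterministic polynomial-time algorithm for this, with an absolute constant $c_G\in(0,1)$.

For nonempty $S\subseteq[n]$, let
$$\hat P_S=|S|^{-1}{\rm Den}\Big(\sum_{i\in S}X_i;\,|S|p,\,d\Big),\qquad \bar P_S=|S|^{-1}\sum_{i\in S}P_{z_i^*}.$$
For $x\in\{\pm1\}^d$, let $Z_x$ be the $n\times d$ matrix with rows $(X_ix)^\top$. Let ${\rm Split}(x)$ be the partition of $[n]$ given by ${\rm Clust}_M$ on the rows of ${\rm Den}(Z_x;dp,n+d)$. Finally, obtain $X_i'$ from $X_i$ by zeroing every column whose sum exceeds $\sqrt n\,dp$.

**Algorithm 3 (successive splitting).** We maintain a partition $\mathcal P$ of $[n]$, and $S(i)$ denotes the part containing $i$.

1. Cluster the vertices by applying ${\rm Clust}_{K^M}$ to the rows of $\hat P_{[n]}$. Let $\mathcal P$ be the common refinement of ${\rm Split}(x)$ over all sign vectors $x$ that are constant on these clusters.
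2. Repeat $\binom M2$ times: compute
$$\hat G=\operatorname{od}\sum_i(X_i'-\hat P_{S(i)})(X_i'-\hat P_{S(i)})^\top,\qquad (x,y)={\rm Sign}(\hat G),$$
and refine $\mathcal P$ by ${\rm Split}(x)$.
3. Apply ${\rm Clust}_M$ to $\hat P_{S(1)},\dots,\hat P_{S(n)}$. Return the centers, with entries clipped to $[p/\gamma,p]$.

For fixed $K$ and $M$, this takes polynomial time. We say that *the aggregate separates the communities* if, for a sufficiently large constant $C_*$,
$$\|\bar P_{[n]}(u,\cdot)-\bar P_{[n]}(v,\cdot)\|^2\ge C_*\,p/n\quad\text{whenever }\sigma_m(u)\ne\sigma_m(v)\text{ for some }m.\tag{S}$$

**Theorem 2.** *Let the model be regular, with $K$ fixed, $n,d\ge C$ and $d^2p\ge1$. For every $t\ge0$, with probability at least $1-Ce^{-t}$, Algorithm 3 satisfies:*

*(a) $\mathsf{err}\le C[1+(d+t)/\sqrt n]$;*

*(b) $\mathsf{err}\le C[1+d/n]$, if $t\le d$ and (S) holds.*

### 2.4 Statistical guarantee

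**Theorem 3.** *Consider any of the following three settings.*

*(a) The model is as in Section 2.1, with any $K\le d$. The initializer is Algorithm 2, and*
$$\delta=\frac1n+\frac1{I^*}+\frac H{nI^*}.$$

*(b) The model is regular and $K$ is fixed. The initializer is Algorithm 3, and*
$$\delta=\frac1{\sqrt n}+\frac1{I^*}+\frac d{\sqrt n\,I^*}.$$

*(c) The model and initializer are as in (b). Whenever $I^*\le d$, condition (S) holds for the full sample and for every leave-one-out sample. Here*
$$\delta=\frac1{\sqrt n}+\frac1{I^*}+\frac d{nI^*}.$$

*Suppose $\delta\to0$, and choose $\eta\to0$ with $\delta=o(\eta^4)$. Then Algorithm 1 satisfies*
$$\mathbb E\,h(\hat z,z^*)\le\exp(-[1-o(1)]I^*).$$

One may take $\eta=\delta^{1/5}$, with $I^*$ replaced by a lower bound $I$ for which still $\delta\to0$. The conclusion is then uniform over $I^*\ge I$.

**Comparison with LLX.** The hypotheses of their corollary for the complete procedure imply those of (a). Indeed, the squared second singular value of their layer matricization is at most $n\|P_1-P_2\|_{\rm F}^2\lesssim npI^*$. Their condition $\eta_z\to0$ therefore gives $nI^*/d\to\infty$. Their gap condition gives $nI^*/d\gtrsim\kappa\sqrt K\gtrsim K$, where $\kappa$ is their condition number. Together with $I^*\gg K^2$, these give $nI^*\gg H$.

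For bounded $K$, their hypotheses also imply those of (c). Let $r$ be the dimension of the span of all community indicators. Their condition (A3) bounds the $r$th singular value $s_r$ of $\bar P_{[n]}$ below by a large multiple of $\sqrt{dp/n}$. The row distances in (S) are at least $s_r/\sqrt d$. When $I^*\le d$, deleting a layer changes $s_r$ by only $O(\sqrt{dp}/n)$.

**Cancelling layers.** Lei, Zhang and Zhu (2024) mix an assortative and a disassortative model whose average is constant. There $I^*\asymp d^2p$, so (b) applies once $n$, $d^2p$ and $\sqrt n\,dp$ diverge. The polynomial-time guarantee they quote for community recovery requires $\sqrt n\,dp\gtrsim\sqrt{\log d}$. Under the low-degree conjecture, they show that detection is hard when $\sqrt n\,dp\le\frac12(\log d)^{-1.4}$. This is evidence that the factor $\sqrt n$ in (b) is of the right order.

### 2.5 Minimax lower bound

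Let $\Theta(n,d,K,p,I)$ consist of the regular models with $I^*\ge I$, and define
$$\mathcal R=\inf_{\hat z}\ \sup_{\Theta(n,d,K,p,I)}\mathbb E\,h(\hat z,z^*).$$
In this subsection $\alpha>1$, and $\beta$ exceeds an absolute constant.

**Theorem 4.** *There are constants $c_1,c,C>0$ such that, if $n,d\ge C$, $2\le K\le d$ and $0<I\le c_1d^2p$, then*
$$\mathcal R\ge c\exp\Big(-I+c\min\{I,H/n\}-C\sqrt I\Big).$$
*If moreover $nI\le cd$, then $\mathcal R\ge c$.*

By (2), the restriction $I\le c_1d^2p$ covers all feasible separations up to a constant factor.

**Corollary 1.** *Let $n,I\to\infty$, with $2\le K\le d$ and $I\le c_1d^2p$. Then*
$$\mathcal R=\exp(-[1+o(1)]I)\quad\Longleftrightarrow\quad\frac{nI}{K^2+d\log K}\to\infty .$$

*Proof.* If $nI/H\to\infty$, combine Theorems 3(a) and 4. Otherwise $H/n\ge c'I$ along a subsequence, for some $c'>0$. On it, Theorem 4 gives $\mathcal R\ge e^{-(1-c'')I}$ for some $c''>0$. ∎

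## 3 Two-stage clustering of weighted layers

Replace the Bernoulli laws by a known family $\mathfrak F$ of densities. Each component now assigns a member of $\mathfrak F$ to every pair of its communities. Assume:

- **(F1)** $\int\sqrt{fg}\ge c_0$ for all $f,g\in\mathfrak F$.
- **(F2)** The family $\mathfrak F$, with the Hellinger metric, embeds in $\mathbb R^q$ with bounded distortion, where $q$ is fixed.

Bernoulli laws with means at most $1-c_0$ satisfy both conditions, as do Poisson laws with means at most one. In both cases the embedding is the square root of the mean. Unit-variance Gaussian laws with bounded means are another example. In Algorithm 2 we now take $N_0=qMK^2$.

**Theorem 5.** *Theorem 3(a) holds under (F1) and (F2). It also holds for Poisson edges with intensities in $[0,\Lambda]$, where the known bound $\Lambda$ may grow arbitrarily. For Poisson edges, Theorem 4 holds for every $p>0$, and so does Corollary 1 provided $d\to\infty$.*

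*Proof.* The proofs of Lemma 1 and Theorems 1 and 3(a) use only (F1) and (F2).

For Poisson edges, distribute each count uniformly at random among $\lceil\Lambda\rceil$ copies of its edge. The resulting counts are independent Poisson variables with means at most one. This changes neither $J_s$, nor the number of assignments, nor the number of block parameters. The same proofs therefore apply on the enlarged index set.

The proof of Theorem 4 covers Bernoulli and Poisson edges together. ∎

The Poisson upper bound of LLX assumes that an accurate initializer is available. Theorem 5 needs no such assumption.

## 4 Discussions

Three questions remain. First, when $nI\asymp H$ the minimax exponent is a constant fraction short of $I$, but we do not determine its value. Second, the number $M$ of components is fixed throughout. Third, the efficient method requires a regular model and bounded $K$, and its constants are large. We prove no computational lower bound for the range $d/n\ll I^*\lesssim d/\sqrt n$.

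## Appendix A. Proof of Main Results

### A.1 Proof of Lemma 1

Write $\rho=\rho(F,G)$ and $I=I(F,G)$, and assume $\varepsilon<1/2$. Concavity gives $J_{(1-2\varepsilon)s'+\varepsilon}\ge(1-2\varepsilon)J_{s'}$ for all $s'\in(0,1)$. Hence we may fix $s\in[\varepsilon,1-\varepsilon]$ with $J_s\ge(1-2\varepsilon)I$. Put
$$\phi(x,y)=(1-s)x+sy-x^{1-s}y^s,$$
so that $\int f^{1-s}g^s=1-\int\phi(f,g)$.

*A continuity bound.* We claim that, for $x,y,x',y'\ge0$,
$$\phi(x,y)-\phi(x',y')\le\varepsilon(\sqrt x-\sqrt y)^2+C_\varepsilon E^2,\tag{3}$$
where $E^2=(\sqrt x-\sqrt{x'})^2+(\sqrt y-\sqrt{y'})^2$.

By homogeneity, $\phi(x,y)=(\sqrt x-\sqrt y)^2\psi_s(\theta)$ with $\theta=\sqrt x/(\sqrt x+\sqrt y)$. Set $\psi_s(1/2)=2s(1-s)$. Then $\psi$ is uniformly continuous on $[\varepsilon,1-\varepsilon]\times[0,1]$, and $0\le\psi\le1$ by concavity in $s$.

Suppose $E\le\kappa|\sqrt x-\sqrt y|$. Passing to $(x',y')$ then changes $\theta$ by $O(\kappa)$ and multiplies $|\sqrt x-\sqrt y|$ by at least $1-2\kappa$. For small $\kappa=\kappa(\varepsilon)$, the first term on the right of (3) suffices. If instead $E>\kappa|\sqrt x-\sqrt y|$, the left side is at most $E^2/\kappa^2$. This proves (3).

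*One coordinate.* Drop the index $\omega$ and set
$$\tilde f=(1-\eta)\hat f+\eta\hat g,\qquad\tilde g=(1-\eta)\hat g+\eta\hat f,\qquad w=(\tilde g/\tilde f)^s-1 .$$
The sign of $w$ is that of $\hat g-\hat f$, so $(\hat f-\tilde f)w\le0$. Also $\int\tilde fw=-\int\phi(\tilde f,\tilde g)$. Therefore
$$\int f(\tilde g/\tilde f)^s\le1-\int\phi(\tilde f,\tilde g)+\int|f-\hat f||w|.\tag{4}$$
Since $|w|\le|\hat f-\hat g|/[\eta(\hat f+\hat g)]$, we have
$$|w|\le1/\eta,\qquad \hat f^{1/2}|w|\le2|\hat f^{1/2}-\hat g^{1/2}|/\eta .$$
With $e=f^{1/2}-\hat f^{1/2}$, we also have $|f-\hat f|\le e^2+2|e|\hat f^{1/2}$.

*Summation.* Using $\rho(\hat F,\hat G)\le2\rho$ and Cauchy–Schwarz,
$$\sum_\omega\int|f-\hat f||w|\le\eta^{-1}\big[\rho^2(F,\hat F)+4\rho(F,\hat F)\rho(\hat F,\hat G)\big]\le9\eta\rho^2 .$$
Convexity of the squared Hellinger distance gives $\rho^2(\tilde F,\hat F)\le\eta\rho^2(\hat G,\hat F)$. Hence $\rho(\tilde F,F)\le3\sqrt\eta\,\rho$, and the same bound holds for $\rho(\tilde G,G)$.

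By (3), the right side of (4) is thus at most $\int f^{1-s}g^s+r_\omega$, where
$$r_\omega\ge0,\qquad\sum_\omega r_\omega\le[\varepsilon+(18C_\varepsilon+9)\eta]\rho^2 .$$
Markov's inequality for $e^{sT_\eta}$ and (1) now yield
$$\log\mathbb P_F(T_\eta\ge0)\le-(1-2\varepsilon)I+2c_0^{-2}[\varepsilon+(18C_\varepsilon+9)\eta]I .$$
Take $\eta$ small and rescale $\varepsilon$. ∎

### A.2 Proof of Theorem 3

Let $\rho_*=\min_{a\ne b}\rho(F_a,F_b)$, so that $\rho_*^2\ge c_0I^*$. Call a run of the initializer *good* if $\mathsf{err}\le\eta^4\rho_*^2$.

Apply Theorem 1 or 2 with $t=I^*$. In setting (c), use Theorem 2(b) if $I^*\le d$ and Theorem 2(a) otherwise. The size conditions of Theorem 2 follow from (2) and $\delta\to0$, and deleting a layer only changes $\alpha$. In every case $\mathsf{err}\le C\delta I^*$ with probability at least $1-Ce^{-I^*}$. Each run is therefore eventually good with at least this probability.

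Since $\eta^2<1/4$, the outputs of a good run correspond bijectively to the true components. If the full run and the $i$th run are both good, Step 4 of Algorithm 1 matches their outputs correctly. Layer $i$ then receives the label corresponding to $z_i^*$, unless the estimate of $F_{z_i^*}$ loses one of its $M-1$ comparisons.

The $i$th run is independent of $X_i$, so Lemma 1 applies conditionally on that run. Averaging over $i$ gives, for every fixed $\varepsilon>0$ and eventually,
$$\mathbb E\,h(\hat z,z^*)\le2Ce^{-I^*}+(M-1)e^{-(1-\varepsilon)I^*}.\qquad∎$$

### A.3 Proof of Theorem 4

We put most of the separation on a known set of edges and the rest in a pattern that $n$ layers cannot reveal. Let $\mathcal V_0$ be the first $\lfloor d/2\rfloor$ vertices, and let $\mathcal V_1$ be the remaining $d_1$ vertices. Let $\mathcal J_0$ consist of the pairs inside $\mathcal V_0$, and put $\mathcal J_1=\mathcal J\setminus\mathcal J_0$.

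Any partition into at most $K$ groups of comparable sizes can be refined into exactly $K$ such groups, by repeatedly halving a largest group. It therefore suffices to construct models with at most $K$ communities of comparable sizes.

**Lemma A.1.** *For each $\zeta>0$ there is $\varepsilon>0$ such that the following holds for all large $d$ and all $2\le K\le d$. There is a random symmetric matrix $W\in\{0,\pm1\}^{d\times d}$ such that:*

- *$W$ is block constant on at most $K$ groups, whose sizes are within an absolute factor of each other;*
- *$W$ equals a nonrandom constant on $\mathcal J_0$ and has at least $d^2/8$ nonzero entries on $\mathcal J_1$;*
- *for an independent copy $W'$ and all $0\le\lambda\le\varepsilon H/d^2$,*
$$\Psi(\lambda):=\log\mathbb E\exp\Big(\lambda\sum_{\omega\in\mathcal J_1}W(\omega)W'(\omega)\Big)\le\zeta\lambda d^2 .$$

*Proof.* The function $\Psi$ is convex and $\Psi(0)=0$. It thus suffices to show $\Psi(\lambda)\le\zeta\varepsilon H$ at $\lambda=\varepsilon H/d^2$, and $\varepsilon$ may be decreased afterwards. Conditioning $W$ on an event of probability at least $1/2$ increases $\Psi$ by at most $\log4$. The constant $K_0$ is chosen in Case 2.

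*Case 1: $K\ge K_0$ and $K^2\ge d\log K$.* Divide each of $\mathcal V_0,\mathcal V_1$ into $\lfloor K/2\rfloor$ nearly equal groups. Give $W$ an independent random sign on each unordered pair of groups in $\mathcal V_1$, including equal pairs, and set it to zero elsewhere. Since $\cosh x\le e^{x^2/2}$ and $H\le2K^2$,
$$\Psi(\lambda)\le C\lambda^2d^4/K^2\le2C\varepsilon^2H .$$
This suffices for small $\varepsilon$.

*Case 2: $K\ge K_0$ and $K^2<d\log K$.* Let $k\in(K/4,K/2]$ be a power of two, and let $\xi$ be a symmetric $k\times k$ Hadamard matrix. Draw independent uniform labels $\sigma(u)\in[k]$ on $\mathcal V_1$. Condition on all group sizes lying in $[d_1/(2k),2d_1/k]$. This event has probability at least $1/2$ for large $K_0$, because $d/k\ge K/\log K$.

Put $W(u,v)=\xi(\sigma(u),\sigma(v))$ on $\mathcal V_1\times\mathcal V_1$ and zero elsewhere. Divide $\mathcal V_0$ into $k$ nearly equal groups.

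Let $T$ be the contingency table of $\sigma$ and $\sigma'$. For $g:[k]\to[k]$, let $N_g=|\{u:\sigma'(u)=g(\sigma(u))\}|$. Since $\|\xi\otimes\xi\|=k$,
$$\sum_{u,v\in\mathcal V_1}W(u,v)W'(u,v)\le k\|T\|_{\rm F}^2\le2d_1\sum_j\max_lT_{jl}=2d_1\max_gN_g .$$
The sum over $\mathcal J_1$ is therefore at most $d(1+\max_gN_g)$. Before conditioning, $N_g\sim{\rm Bin}(d_1,1/k)$. For small $\varepsilon$ we have $\lambda d\le2\varepsilon\log K\le\frac12\log k$. Summing over $g$ gives
$$\Psi(\lambda)\le\log4+(k+1)\log k+d/\sqrt k\le CH\Big(\frac{\log K}K+\frac1{\sqrt K}\Big).$$
Choose $K_0$ so that this is at most $\zeta\varepsilon H$.

*Case 3: $K<K_0$.* Here $H\asymp d$. Let $W=\sigma\sigma^\top$, where $\sigma=1$ on $\mathcal V_0$ and $\sigma$ has independent random signs on $\mathcal V_1$. Condition on there being at least $d_1/4$ negative signs.

With $U=\sum_{u\in\mathcal V_1}\sigma_u\sigma_u'$, the sum over $\mathcal J_1$ equals $|\mathcal V_0|U+(U^2+d_1)/2$. Before conditioning,
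$$\mathbb Ee^{xU}\le e^{d_1x^2/2},\qquad \mathbb Ee^{\lambda U^2}\le(1-2\lambda d_1)^{-1/2}.$$
For $\lambda d\le1/4$, Cauchy–Schwarz gives $\Psi(\lambda)\le\lambda^2d^3+C$. Take $\varepsilon$ small and then $d$ large. ∎

We now prove the theorem.

**Construction.** Consider two edge means $x,y\in[p/\gamma,p]$. The quantity $-\partial_s^2J_s$ is the variance of the log-likelihood ratio under the tilted law, whose mean lies between $x$ and $y$. Since $J_0=J_1=0$, we obtain, for Bernoulli and Poisson edges alike,
$$-\partial_s^2J_s\asymp(x-y)^2/p,\qquad J_s\asymp s(1-s)(x-y)^2/p .\tag{5}$$

Choose $M-1$ levels in $[p/\gamma,p]$ at distance at least $cp$ from each other and from the endpoints. Call the first level $a$, and use the others as the constant matrices $P_3,\dots,P_M$. For small constants $c_2,c_3\le1/2$, put
$$I_1=c_3\min\{I,H/n\},\qquad I_0=I-c_2I_1,\qquad b=\sqrt{I_1p}/d,\qquad P_1=a+bW .$$
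Let $P_2=a$ on $\mathcal J_1$. On $\mathcal J_0$, let $P_2$ be a constant chosen so that the restrictions of $F_1,F_2$ to $\mathcal J_0$ have Chernoff information $I_0$.

By (5), all entries of $P_1,P_2$ are within $C\sqrt{c_1}\,p$ of $a$. For small $c_1$ the model is regular, and every pair involving a component $m\ge3$ has information at least $I$.

Again by (5), the optimizer $s_0$ on $\mathcal J_0$ is bounded away from $0$ and $1$. The edges in $\mathcal J_1$ therefore contribute at least $c_2I_1$ to $J_{s_0}$, if $c_2$ is small. Thus $I^*\ge I$ for every realization of $W$.

**Reduction to testing.** We use the anchoring argument of LLX. Start with class sizes within one of $n/M$. Let $n'=\lfloor cn\rfloor$ layers of class 1 instead receive independent uniform labels in $\{1,2\}$. For small $c$, all these label vectors are admissible.

Between two such vectors, $h$ is the normalized Hamming distance, because a nontrivial permutation mismatches all fixed members of some class. Projecting an estimator onto this family at most doubles its loss. Hence $\mathcal R$ is at least $n'/(2n)$ times the smallest Bayes error for one free label when all other labels are revealed. The matrix $W$ remains random.

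**The hidden edges.** Consider $k$ layers of component 1 restricted to $\mathcal J_1$, with $W$ integrated out. Let $\mathsf K_k$ be the Kullback–Leibler divergence of their law from the law with constant mean $a$. The second moment of the likelihood ratio gives
$$\mathsf K_{2n}\le\Psi(\lambda),\qquad\lambda=2nb^2/v_a\le CnI_1/d^2 ,$$
where $v_a$ is the variance of an edge with mean $a$. Choose $\zeta$ small, and then $c_3$ small. Lemma A.1 gives $\mathsf K_{2n}\le nc_2I_1/2$.

Suppose that $k<n$ of the revealed labels equal 1. Let $\mu_1,\mu_2$ be the laws of all data on $\mathcal J_1$ under the two hypotheses. By the chain rule,
$${\rm KL}(\mu_1\|\mu_2)=\mathsf K_{k+1}-\mathsf K_k .$$
This increment is the expected divergence, from the constant-mean law, of the conditional law of one layer given $k$ others. By exchangeability and convexity it is nondecreasing in $k$. It is therefore at most $\mathsf K_{2n}/n$. The Bretagnolle–Huber inequality gives
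$$\int\min(\mu_1,\mu_2)\ge\tfrac12e^{-{\rm KL}(\mu_1\|\mu_2)}\ge\tfrac12e^{-\mathsf K_{2n}/n}\ge\tfrac12e^{-c_2I_1/2}.\tag{6}$$

**The known edges.** Let $f_1,f_2$ be the two laws of the target layer on $\mathcal J_0$, and put $L=\log(f_2/f_1)$. Under the law $Q=e^{I_0}f_1^{1-s_0}f_2^{s_0}$, the variable $L$ has mean zero. Its variance is at most $CI_0$ by (5). Chebyshev's inequality gives
$$\int\min(f_1,f_2)\ge e^{-I_0}\,\mathbb E_Qe^{-|L|}\ge\tfrac34e^{-I_0-C\sqrt I}.\tag{7}$$

The two edge sets are independent under both hypotheses, and the remaining data carry no information. The Bayes error is therefore at least half the product of (6) and (7). This is at least $c\exp(-I+c_2I_1/2-C\sqrt I)$, which proves the first assertion.

**The case $nI\le cd$.** Take $P_2\equiv a$ and $P_1=a+b\sigma\sigma^\top$, where $b^2=CIp/d^2$ is large enough to ensure $I^*\ge I$. Let $\sigma$ be uniform on the sign vectors with at least $d/4$ signs of each kind. Treat all edges as hidden. Now $\lambda\le1/(2d)$, so
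$$\mathsf K_{2n}\le\log\mathbb E\exp\big(\lambda[\langle\sigma,\sigma'\rangle^2+d]/2\big)\le C .$$
The reduction above and the first two inequalities of (6) give $\mathcal R\ge c$. ∎

## Appendix B. Initialization and Concentration

### B.1 Proof of Theorem 1

Fix $(z,\sigma_1,\dots,\sigma_M)$. Weight each block parameter by the square root of the number of observations in its block. By (F2), this embeds the corresponding candidates in $\mathbb R^{N_0}$ with bounded distortion. A volume comparison shows that, for $j\ge1$, a $\rho$-ball of radius $j\sqrt{N_0}$ contains at most $(Cj)^{N_0}$ of the chosen candidates. In particular, $\mathcal N$ is finite.

Let $F$ be the true joint law. By maximality, some $G_0\in\mathcal N$ satisfies $\rho(F,G_0)\le\sqrt{N_0}$. Suppose $\rho(G_0,G)\ge2\sqrt{N_0}/\eta_1^2$. Then $\rho(F,G)\ge\rho(G_0,G)/2$, and Lemma 1 applies with $\hat F=G_0$ and $\hat G=G$. Together with (1), it gives
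$$\mathbb P(G\text{ defeats }G_0)\le e^{-\rho^2(G_0,G)/16}.$$
For $y\ge2\sqrt{N_0}/\eta_1^2$, summing over shells gives
$$\begin{aligned}\mathbb P({\rm crit}(G_0)\ge y)&\le e^{-y^2/32}M^nK^{Md}\sum_{j\ge1}\big(Cje^{-(j-1)^2/32}\big)^{N_0}\\&\le\exp\big(-y^2/32+C(n+H)\big).\end{aligned}$$

Let $\hat G$ be the selected candidate. One of $G_0,\hat G$ defeats the other, so
$$\rho(G_0,\hat G)\le{\rm crit}(G_0)\vee{\rm crit}(\hat G)={\rm crit}(G_0).$$
Thus $\rho^2(F,\hat G)\le C(n+H+t)$ with probability at least $1-e^{-t}$. Finally, $\rho^2(F,\hat G)\ge\frac n{\alpha M}\,\mathsf{err}$. ∎

### B.2 A linear concentration inequality

Sparse noise can have a large operator norm. The next lemma shows that this is harmless against matrices with bounded entries, even at exponentially small failure probabilities. Its first step is a tensorization in the style of Maurey (1991). As in Fei and Chen (2019), the trimming in its second step occurs only in the analysis.

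**Lemma B.1.** *Let $\xi_j$ be independent Bernoulli variables with means at most $p\le1$. Let $Y$ have at most $N$ rows and at most $N$ columns. Suppose each entry of $Y$ is a sum of at most $k$ terms $\pm(\xi_j-\mathbb E\xi_j)$, and each $j$ occurs at most twice in $Y$. Put $\nu=kp$. There is an absolute constant $C_0\ge1$ such that, for $b>0$ and $t\ge0$, with probability at least $1-2e^{-t}$,*
$$|\langle Y,W\rangle|\le C_0\Big\{\sqrt{\nu N}\|W\|_*+\frac\nu b\|W\|_{\rm F}^2+b(N+t)\Big\}\quad\text{for all }\|W\|_\infty\le b .$$

*Proof.* By scaling, assume $b=1$. By writing $Y$ as a sum of two matrices, assume each $j$ occurs once.

*Step 1: comparison with an expectation.* Let $a$ and $w\in[-1,1]$ be continuous functions on a compact set, and define
$$f(y)=\sup(a+wy),\qquad g(y)=\sup(a+wy-4pw^2).$$
Let $\xi\sim{\rm Bern}(q)$ with $q\le p$. Let $\chi$ be the difference of two independent ${\rm Poisson}(p)$ variables. With $C_1=10e^2$, we claim that
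$$\log\mathbb Ee^{g(\xi-q)}\le\mathbb Ef(C_1\chi).\tag{8}$$

Let $w_0$ be the value of $w$ at a maximizer for $g(0)$. The function $r(y)=g(y)-g(0)-w_0y$ is convex and nonnegative, and $r(0)=0$. Put $R=r(1)+r(-1)$, so that $R\le2$. Convexity gives $\mathbb Er(\xi-q)\le pR$.

The increment $g_1=g(1-q)-g(-q)$ satisfies $|g_1|\le\min\{1,|w_0|+R\}$. Hence
$$\log\mathbb Ee^{g(\xi-q)}\le\mathbb Eg(\xi-q)+pg_1^2\le g(0)+2pw_0^2+5pR .$$
On the other hand, Jensen's inequality gives
$$\mathbb Ef(C_1\chi)\ge f(0)\ge g(0)+4pw_0^2 .$$
Each of the values $\pm1$ of $\chi$ has probability at least $pe^{-2}$, so also
$$\mathbb Ef(C_1\chi)\ge g(0)+\mathbb Er(C_1\chi)\ge g(0)+10pR .$$
Averaging these two lower bounds proves (8).

Apply (8) to one variable at a time. At each stage use $\log\mathbb E_\xi\exp(\mathbb E_\chi\varphi)\le\mathbb E_\chi\log\mathbb E_\xi e^\varphi$, which is Hölder's inequality. For any continuous function ${\rm pen}$, we obtain
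$$\begin{aligned}&\log\mathbb E\exp\sup_{\|W\|_\infty\le1}\big[\langle Y,W\rangle-4\nu\|W\|_{\rm F}^2-C_1{\rm pen}(W)\big]\le C_1\mathbb E\Phi,\\&\Phi:=\sup_{\|W\|_\infty\le1}\big[\langle\Xi,W\rangle-{\rm pen}(W)\big].\end{aligned}\tag{9}$$
Here $\Xi=Z-Z'$, where $Z,Z'$ are independent $N\times N$ matrices of independent ${\rm Poisson}(\nu)$ entries. Entries with fewer than $k$ terms have been padded with independent centered variables. By Jensen's inequality this only increases $\mathbb E\Phi$.

Take ${\rm pen}(W)=C\sqrt{\nu N}\|W\|_*+\nu\|W\|_{\rm F}^2$. By (9) and Markov's inequality, it remains to prove $\mathbb E\Phi\le CN$.

*Step 2: the expectation.* First let $\nu\ge N^{-1/2}$. We use Corollary 3.12 of Bandeira and van Handel (2016):

> Let $A$ be a symmetric $m\times m$ matrix with independent, symmetrically distributed entries on and above the diagonal. If the entries are bounded by $L$ and the variances in each row sum to at most $s^2$, then $\mathbb P(\|A\|\ge3s+y)\le me^{-cy^2/L^2}$.

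With probability at least $1-CN^{-2}$, all entries of $\Xi$ are bounded by $C(\sqrt{\nu\log(2N)}+\log(2N))$. Apply the cited bound to the symmetric dilation of $\Xi$ truncated at this level. It gives $\|\Xi\|\le C\sqrt{\nu N}$, and hence $\Phi=0$, with probability at least $1-CN^{-2}$.

In all cases $\Phi\le\|\Xi\|_{\rm F}^2/(4\nu)$, whose $L^2$ norm is at most $CN^2$. Cauchy–Schwarz gives $\mathbb E\Phi\le CN$.

If $\nu N\le1$, then $\mathbb E\Phi\le\mathbb E\|\Xi\|_1\le2N$.

It remains to treat $N^{-1}<\nu<N^{-1/2}$. We use Theorem 2.1 of Le, Levina and Vershynin (2017):

> Consider a graph on $m$ vertices with independent edges, and put $D=m\max p_{uv}$. With probability at least $1-m^{-2}$, the following holds. If the edges at any set of at most $10m/D$ vertices are deleted, leaving maximal degree $D'$, then the new adjacency matrix $A^\circ$ satisfies $\|A^\circ-\mathbb EA\|\le C(\sqrt D+\sqrt{D'})$.

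Let $A$ be the entrywise minimum of $Z$ and 1, viewed as a bipartite graph. Then $\mathbb E\|Z-A\|_1\le N^2\nu^2\le N$. Form $A^\circ$ by zeroing all rows and columns with sum above $2\nu N$. By Chernoff's bound, their expected number is at most $2Ne^{-c\nu N}$, and $\mathbb E\|A-A^\circ\|_1\le CN$.

Markov's inequality and the cited theorem give $\|A^\circ-\mathbb EA\|\le C\sqrt{\nu N}$, except with probability $C(\nu N)^{-2}$. Treat $Z'$ in the same way. When both bounds hold,
$$\Phi\le\|Z-A^\circ\|_1+\|Z'-A'^\circ\|_1,$$
and the right side has mean at most $CN$. Otherwise use $\Phi\le\|\Xi\|_1$, whose $L^2$ norm is at most $C\nu N^2$. The exceptional event thus contributes at most $CN$. ∎

**Consequence for denoising.** Suppose $Y=Z-\mathbb EZ$ is as in Lemma B.1, $\|\mathbb EZ\|_\infty\le\nu$, and $\mathbb EZ$ has rank at most $r$, where $r\ge1$. Put $W={\rm Den}(Z;\nu,N)-\mathbb EZ$. Compare the objective values at the minimizer and at $\mathbb EZ$, and apply the lemma with $b=4C_0\nu$. This gives
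$$\tfrac14\|W\|_{\rm F}^2\le C_0\sqrt{\nu N}\big(\|W\|_*+\|\mathbb EZ\|_*-\|\mathbb EZ+W\|_*\big)+C\nu(N+t).$$
Split off the part of $W$ orthogonal to the row and column spaces of $\mathbb EZ$. The remainder has rank at most $2r$, so the bracket is at most $2\sqrt{2r}\|W\|_{\rm F}$. Hence, with probability at least $1-2e^{-t}$,
$$\|{\rm Den}(Z;\nu,N)-\mathbb EZ\|_{\rm F}^2\le C\nu(rN+t).\tag{10}$$

### B.3 A quadratic concentration inequality

Put $A_i=X_i-P_{z_i^*}$, $A_i'=X_i'-P_{z_i^*}$ and $\ell=\sqrt n\,dp$.

**Lemma B.2.** *If $\ell\ge4$ and $n\ge e^{12}$, then with probability at least $1-2e^{-t}$,*
$$\sum_i\|X_i-X_i'\|_1\le d+t,\qquad\max_{x,y\in\{\pm1\}^d}x^\top\operatorname{od}\Big(\sum_iA_i'A_i'^\top\Big)y\le C\ell(d+t).$$

*Proof.* We use the following case of the inequality of Finner (1992). Let $\varphi_j$ be nonnegative functions of independent variables, with each variable entering at most two functions. Then $\mathbb E\prod_j\varphi_j\le\prod_j(\mathbb E\varphi_j^2)^{1/2}$. This applies to functions of the $nd$ columns, since an edge belongs to at most two columns.

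Fix a column of some $X_i$. Let $s$ be its sum, and put $m=dp\ge\mathbb Es$. With $e^\lambda=\sqrt n$ we have $\mathbb Ee^{\lambda s}\le e^\ell$, and therefore
$$\mathbb E[e^{2s};s>\ell]\le(e^3/\sqrt n)^\ell\le1/n.\tag{11}$$
Finner's inequality gives $\mathbb E\exp(\sum_i\|X_i-X_i'\|_1)\le(1+1/n)^{nd/2}$. This proves the first assertion.

Now fix $x,y$. Let $a$ be the centered column, and put $Q=\sum_{u\ne v}x_uy_va_ua_v$. Define $Q'$ in the same way from the column of $A_i'$. Then $\mathbb EQ=0$ and $\mathbb EQ^2\le2m^2$. For $\theta=c/\ell$ with $c$ small, we claim that
$$\mathbb E[Q^2e^{\theta|Q|};s\le\ell]\le Cm^2.\tag{12}$$

If $m\le1$, use $|Q|\le s(s-1)+2sm+m^2$. On $\{s\le\ell\}$ this gives $\theta|Q|\le s+1$. Since $\mathbb P(s=k)\le m^k/k!$, summing over $k$ proves (12).

If $m>1$, use
$$|Q|\le\tfrac12(\langle x,a\rangle^2+\langle y,a\rangle^2)+s+m .$$
Let $U$ be either inner product. Bernstein's inequality gives $\mathbb P(|U|\ge w)\le2e^{-\min(w^2/m,w)/4}$. On $\{s\le\ell\}$ we have $|U|\le2\ell$, and so $\theta U^2\le2c\min(U^2/m,|U|)$. It follows that $\mathbb EQ^4\le Cm^4$ and $\mathbb E[e^{2\theta|Q|};s\le\ell]\le C$. Cauchy–Schwarz proves (12).

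On $\{s\le\ell\}$ we have $Q'=Q$. On its complement, $\theta|Q'|\le\theta m^2\le s$. By (11), (12) and $\theta m=c/\sqrt n$,
$$\mathbb Ee^{\theta Q'}\le1+\theta\,\mathbb E[|Q|;s>\ell]+C\theta^2m^2+\frac1n\le1+\frac Cn .$$
Finner's inequality gives $\mathbb E\exp(\frac\theta2\sum Q')\le e^{Cd}$, where the sum runs over all columns. Markov's inequality and a union bound over the $4^d$ sign pairs finish the proof. ∎

### B.4 Proof of Theorem 2

Constants here may depend on $K$. The partition $\mathcal P$ always has a bounded number of parts. Put
$$\tau_0=p(n+d+t),\qquad\tau=p[n+\sqrt n(d+t)].$$

**Step 1: uniform estimates.** Apply (10) with a union bound over all $S$ and $x$. With probability at least $1-Ce^{-t}$,
$$\begin{gathered}|S|\|\hat P_S-\bar P_S\|_{\rm F}^2\le C\tau_0,\qquad n\|\hat P_{[n]}-\bar P_{[n]}\|_{\rm F}^2\le Cp(d+t),\\ \|{\rm Den}(Z_x;dp,n+d)-\mathbb EZ_x\|_{\rm F}^2\le Cd\tau_0 .\end{gathered}\tag{13}$$
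We intersect this event with three more, each of probability at least $1-Ce^{-t}$:

- the event of Lemma B.2, when $\ell\ge4$;
- the Chernoff bound $\sum_i\|X_i\|_1\le C(nd^2p+t)$;
- the event of Lemma B.1 for every $Z_x-\mathbb EZ_x$, with $t+d$ in place of $t$ and $b=C_0dp/\varepsilon$.

The small constant $\varepsilon$ is fixed in Step 5. The rest of the proof is deterministic.

Restricting the centers to input points at most doubles the optimal $k$-means cost. Suppose the inputs are at total squared distance $E$ from targets taking at most $k$ values. The centers assigned by ${\rm Clust}_k$ are then at total squared distance at most $6E$ from those targets.

**Step 2: a measure of progress.** For the current partition, define
$$\Gamma=\sum_i(P_{z_i^*}-\bar P_{S(i)})^2=\sum_{a<b}w_{ab}D_{ab}^2,\qquad\Delta=\operatorname{tr}\Gamma .$$
Here $D_{ab}=P_a-P_b$ and $w_{ab}=\sum_{S\in\mathcal P}|S_a||S_b|/|S|$, with $S_a=\{i\in S:z_i^*=a\}$. Refining $\mathcal P$ cannot increase $\Delta$.

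By (13),
$$\sum_i\|\hat P_{S(i)}-P_{z_i^*}\|_{\rm F}^2\le\Delta+C\tau_0 .$$
The guarantee for ${\rm Clust}_M$, the class sizes and (2) then give
$$\mathsf{err}\le C(\Delta+\tau_0)/(np).$$
It therefore suffices to show that the final $\Delta$ is at most $C\tau$ in (a), and at most $C\tau_0$ in (b).

Set
$$\kappa_0=\frac1{2\beta K^2},\qquad\kappa_1=\frac{c_G\kappa_0}{M^2},\qquad\kappa=\frac{\kappa_1^2}8 .$$
Say that $x$ *resolves* the pair $(a,b)$ if $\|D_{ab}x\|^2\ge\kappa d\|D_{ab}\|_{\rm F}^2$.

If $\mathcal P$ refines ${\rm Split}(x)$, then (13) gives $x^\top\Gamma x\le Cd\tau_0$, because the mean of a part minimizes squared error. Consequently, once a vector resolving $(a,b)$ has been used, every later partition satisfies
$$w_{ab}\|D_{ab}\|_{\rm F}^2\le C\tau_0.\tag{14}$$

**Step 3: every difference is visible from a community.** Let $\Pi_m$ project onto the vectors that are constant on the communities of $\sigma_m$. Then $({\rm Id}-\Pi_a)D_{ab}({\rm Id}-\Pi_b)=0$. Hence
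$$\|D_{ab}\|_{\rm F}^2\le\|D_{ab}\Pi_a\|_{\rm F}^2+\|D_{ab}\Pi_b\|_{\rm F}^2=\sum_{\mathcal C}\frac{\|D_{ab}\mathbf 1_{\mathcal C}\|^2}{|\mathcal C|},$$
where $\mathcal C$ runs over the $2K$ communities of the two components. Some community therefore satisfies
$$\|D_{ab}\mathbf 1_{\mathcal C}\|^2\ge\kappa_0d\|D_{ab}\|_{\rm F}^2.\tag{15}$$
By convexity, some sign vector satisfies the same bound. Choosing the pair with the largest $w_{ab}\|D_{ab}\|_{\rm F}^2$ gives
$$\max_{x\in\{\pm1\}^d}x^\top\Gamma x\ge\kappa_0d\Delta/M^2.\tag{16}$$

**Step 4: accuracy of $\hat G$.** If $\ell<4$, then $\Delta\le nd^2p^2=\ell^2\le4\tau$, and (a) holds. Assume $\ell\ge4$.

Put $R_i=P_{z_i^*}-\hat P_{S(i)}$ and $R^2=\sum_i\|R_i\|_{\rm F}^2\le\Delta+C\tau_0$. Then
$$\hat G=\operatorname{od}\sum_i(A_i'+R_i)(A_i'+R_i)^\top .$$
For sign vectors $x,y$, we bound the terms of $x^\top(\hat G-\Gamma)y$ in absolute value.

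*Pure noise.* By Lemma B.2, this term is at most $C\ell(d+t)\le Cd\tau$.

*Estimated centers.* We have
$$\sum_iR_iR_i^\top-\Gamma=\sum_{S\in\mathcal P}|S|(\bar P_S-\hat P_S)(\bar P_S-\hat P_S)^\top .$$
By (13), this contributes at most $Cd\tau_0$.

*Cross terms.* Let $W$ have rows $(R_i^\top y)^\top$. It has a bounded number of distinct rows, and hence bounded rank. Also $\|W\|_\infty\le2dp$ and $\|W\|_{\rm F}^2\le dR^2$. Lemma B.1 gives
$$\Big|\sum_ix^\top A_iR_i^\top y\Big|=|\langle Z_x-\mathbb EZ_x,W\rangle|\le2\varepsilon dR^2+C_\varepsilon d\tau_0 .$$
By Lemma B.2, replacing $A_i$ by $A_i'$ costs at most $2dp(d+t)$. The transposed cross term obeys the same bound.

*Deleted diagonal.* Put $A^2=\sum_i\|A_i'\|_{\rm F}^2$. Since $d^2p\ge1$, we have $A^2\le C(nd^2p+t)\le Cd^2\tau_0$. The diagonals of the cross terms and of $\sum_iR_iR_i^\top$ contribute at most
$$2AR+R^2\le(\varepsilon d+1)R^2+C_\varepsilon d\tau_0 .$$

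For $d\ge1/\varepsilon$, these bounds give
$$\max_{x,y\in\{\pm1\}^d}|x^\top(\hat G-\Gamma)y|\le6\varepsilon d\Delta+C_\varepsilon d\tau.\tag{17}$$

**Step 5: proof of (a).** Take $\varepsilon=\kappa_1/48$. Suppose a round starts with $\Delta>C'\tau$, where $C'$ is a large constant. The right side of (17) is then at most $\kappa_1d\Delta/4$. By (16), the output of ${\rm Sign}(\hat G)$ satisfies $x^\top\Gamma y\ge\kappa_1d\Delta/2$.

Since $\Gamma\succeq0$ and $y^\top\Gamma y\le d\Delta$, Cauchy–Schwarz gives
$$\sum_{a<b}w_{ab}\|D_{ab}x\|^2=x^\top\Gamma x\ge2\kappa d\Delta .$$
Pairs not resolved by $x$ contribute at most $\kappa d\Delta$ to this sum. By (14), pairs resolved earlier contribute at most $Cd\tau_0<\kappa d\Delta$. Thus $x$ resolves a new pair.

After $\binom M2$ rounds, either $\Delta\le C'\tau$ has occurred or every pair is resolved. In the second case, (14) gives $\Delta\le C\tau_0$. This proves (a).

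**Step 6: proof of (b).** Consider the vertex clustering in Step 1 of Algorithm 3. The matrix $\bar P_{[n]}$ has at most $K^M$ distinct rows. By (13) and $t\le d$, its rows are at total squared distance at most $Cpd/n$ from their assigned centers.

Call a vertex *bad* if its own squared distance is at least $C_*p/(4n)$. There are at most $Cd/C_*$ bad vertices. By (S), two vertices that are not bad and share a cluster also share a community in every component.

Fix $(a,b)$, and take $\mathcal C$ from (15). Let $\hat{\mathcal C}$ be the union of the clusters containing a vertex of $\mathcal C$ that is not bad. The sets $\mathcal C$ and $\hat{\mathcal C}$ differ only in bad vertices. For large $C_*$, it follows that
$$\|D_{ab}\mathbf 1_{\hat{\mathcal C}}\|\ge\tfrac12\sqrt{\kappa_0d}\,\|D_{ab}\|_{\rm F}.$$
The vector $\mathbf 1_{\hat{\mathcal C}}$ is the average of two sign vectors that are constant on clusters. Since $\kappa\le\kappa_0/4$, one of them resolves $(a,b)$.

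Every pair is therefore resolved in Step 1 of the algorithm, and (14) gives $\Delta\le C\tau_0$. ∎
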